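\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\poly{\operatorname{poly}}
\newcommand\Out{\operatorname{Out}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}

\begin{document}
\title{Independent sets in graphs with few anticomplete thetas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta_{r,t}$ be the graph formed by two vertices and $r$ paths between them, each with $t$ internal vertices.
We prove that for fixed $r$ and $t$, \textsc{Maximum Weight Independent Set} can be solved in time $2^{(k\log n)^{O(1)}}$ on $n$-vertex graphs that exclude the disjoint union of $k$ copies of $\Theta_{r,t}$ as an induced minor.
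For fixed $k$ this is quasi-polynomial. Already for $r=3$, the best known algorithms were an approximation scheme and an exact algorithm with running time $2^{O(\sqrt{n\log n})}$.
The same proof applies to \textsc{List $3$-Coloring}. It also shows that these graphs have tree-independence number $(k\log n)^{O(1)}$ once a fixed complete bipartite graph is excluded as an induced subgraph.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms have base $2$.
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. We write $kH$ for the disjoint union of $k$ copies of $H$.
The \textsc{Maximum Weight Independent Set} problem (MWIS) asks for a heaviest set of pairwise non-adjacent vertices in a vertex-weighted graph.

Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} asked whether MWIS is solvable in polynomial time when a fixed planar graph $H$ is excluded as an induced minor, and Bonnet \emph{et al.}~\cite{BDGTW} asked the same for quasi-polynomial time.
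Bonnet and Chang~\cite{BC1} recently showed that the problem is NP-hard for some planar $H$. The task is therefore to find out which graphs $H$ make it tractable.
Polynomial-time algorithms are known, among other cases, when $H$ is $K_{2,r}$~\cite{DMS} or a friendship graph~\cite{BDGTW}.
Quasi-polynomial algorithms are known when $H$ is a path~\cite{GL,PPR}, a cycle~\cite{GLPPR}, a forest whose components have at most three leaves~\cite{GLMPPR}, $kC_3$~\cite{Bonamy}, or the disjoint union of $kC_3$ and $C_4$~\cite{BDGTW}.

Let $\Theta_{r,t}$ consist of two vertices joined by $r$ internally disjoint paths with $t$ internal vertices each.
Every graph $H$ in the two lists above is an induced minor of some $k\Theta_{r,t}$, so it is natural to ask for the complexity of MWIS when $k\Theta_{r,t}$ is excluded.
Czy\.zewska \emph{et al.}~\cite{CMPRR} studied the case $r=3$. Extending work of Bonnet \emph{et al.}~\cite{BCMPR} on $kC_t$, they obtained a quasi-polynomial time approximation scheme (QPTAS), and an exact algorithm with running time $2^{O(\sqrt{n\log n})}$.
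A QPTAS is now known for every excluded induced minor~\cite{BC2}, but by~\cite{BC1} it cannot be made exact in general unless every problem in NP has a quasi-polynomial algorithm.
We give an exact quasi-polynomial algorithm for all $k$, $r$, and $t$.

\begin{THM}\label{thm:main}
For all positive integers $r,t$ there are a constant $c$ and an algorithm which, given $k$ and a vertex-weighted $n$-vertex graph with no $k\Theta_{r,t}$ induced minor, finds a maximum weight independent set in time $2^{O((k\log n)^c)}$.
\end{THM}

Here an arithmetic operation on weights counts as one step.
Theorem~\ref{thm:main} covers every $H$ whose components are subdivisions of graphs $K_{2,r}$, subdivided stars, or unions of cycles sharing one vertex. The integer $k$ need not be fixed: the running time stays quasi-polynomial for $k=(\log n)^{O(1)}$.

The proof has two further applications. In \textsc{List $3$-Coloring}, each vertex has a list contained in $\{1,2,3\}$, and we ask for a proper coloring from these lists. For $r=3$, the bound obtained in~\cite{CMPRR} is again $2^{O(\sqrt{n\log n})}$.

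\begin{THM}\label{thm:col}
Theorem~\ref{thm:main} also holds for \textsc{List $3$-Coloring}.
\end{THM}

The \emph{tree-independence number} of $G$ is the least $a$ such that $G$ has a tree decomposition in which no bag contains more than $a$ pairwise non-adjacent vertices.
It was shown in~\cite{CMPRR} to be bounded for graphs with no $k\Theta_{3,t}$ induced minor and no induced $K_{1,b}$. We replace the star by a complete bipartite graph.

\begin{THM}\label{thm:alpha}
For all positive integers $r,t,b$ there is a constant $c$ such that every graph on $n\ge2$ vertices with no $k\Theta_{r,t}$ induced minor and no induced $K_{b,b}$ has tree-independence number $O((k\log n)^c)$.
\end{THM}

By Ramsey's theorem, a bound of the same form holds for treewidth when $K_{b,b}$ is excluded as a subgraph. Bonamy \emph{et al.}~\cite{Bonamy} proved a logarithmic bound on treewidth for $kC_3$, and showed that the dependence on $n$ cannot be removed even for $2C_3$.

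Our use of minimality echoes the proof by Kim and Kwon~\cite{KK} that holes have the Erd\H{o}s-P\'osa property. They fix a shortest hole, use its minimality to control the graph around it, and cut the tunnels that run along it. We use the size of a smallest theta to control small subgraphs, borrow the term tunnel for the regions we cut, and repeat our argument each time the size of a smallest theta has doubled.
We combine this with two techniques from quasi-polynomial algorithms: branching on a vertex that touches many members of a family of small sets~\cite{GL,PPR,GLPPR}, and the layers of separators of Gartland and Lokshtanov~\cite{GL}.

Section~\ref{sec:prelim} contains notation and elementary lemmas.
In Section~\ref{sec:overview} we state a core theorem about a vertex deletion game, derive Theorem~\ref{thm:main} from it, and outline its proof.
Section~\ref{sec:structure} studies graphs without small thetas. Sections~\ref{sec:dominated} and~\ref{sec:thetas} prove the core theorem, and Section~\ref{sec:applications} proves Theorems~\ref{thm:col} and~\ref{thm:alpha}.

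\section{Preliminaries}\label{sec:prelim}

Increasing $r$ or $t$ only enlarges the class of graphs, so we fix $r\ge3$ and $t\ge2$. Let $p=rt+2$ be the number of vertices of $\Theta_{r,t}$.
The constants in $O(\cdot)$, and the polynomials denoted by $\poly(\cdot)$, depend only on $r$ and $t$.
Throughout, $n\ge2$ is an upper bound on the number of vertices of $G$, and
\[\lambda=\lfloor\log n\rfloor+1,\qquad\text{so that } 2^\lambda>n .\]

We write $N(A)$ and $N[A]$ for the open and closed neighborhood of a vertex set $A$.
Two vertex sets \emph{touch} if they intersect or are joined by an edge. Otherwise they are \emph{anticomplete}. A vertex $v$ touches $A$ if $\{v\}$ does.
A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. It has \emph{radius at most $\rho$} if, in that subgraph, some vertex is within distance $\rho$ of all the others.
We identify an induced path with its vertex set.
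For a family $\cF$ of vertex sets and a vertex set $V$, let $\cF[V]$ be the family of members contained in $V$.
A \emph{measure} on $G$ is a function $\mu:V(G)\to[0,1]$ with sum at most $1$. A set $Z$ is \emph{balanced} if every component of $G[Z]$ has measure at most $1/2$.

Let $A$ and $B$ be anticomplete. An \emph{$(A,B)$-link} is an induced path, disjoint from $A\cup B$, whose first vertex is the only one with a neighbor in $A$ and whose last vertex is the only one with a neighbor in $B$. It may consist of a single vertex.

\begin{LEM}\label{lem:link}
If $A$ and $B$ are anticomplete, then every connected set $D$ touching both contains an $(A,B)$-link.
\end{LEM}
\begin{proof}
Take a shortest path in $G[D]$ from $N[A]$ to $N[B]$. Only its first vertex is in $N[A]$, and only its last vertex is in $N[B]$. If the first vertex were in $A$, then it would not be in $N[B]$, and its successor would be in $N[A]$. So the path avoids $A$, and symmetrically it avoids $B$.
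\end{proof}

A \emph{theta} is a set $A\cup B\cup P_1\cup\dots\cup P_r$, where the \emph{sides} $A,B$ are anticomplete connected sets, and the \emph{legs} $P_1,\dots,P_r$ are pairwise anticomplete $(A,B)$-links with at least $t$ vertices each.
A theta contracts to $\Theta_{r,t}$. Conversely, if $G[Z]$ has a $\Theta_{r,t}$ induced minor, then $Z$ contains a theta, by Lemma~\ref{lem:link} applied to each of the $r$ paths of the model.
Thus $G$ has no $k\Theta_{r,t}$ induced minor if and only if it has no $k$ pairwise anticomplete thetas.

A theta is \emph{slim} if it is a union of $3r$ induced paths.

\begin{LEM}\label{lem:slim}
A theta whose sides have radius at most $\rho$ contains a slim theta with the same legs and at most $2r(\rho+1)$ other vertices.
\end{LEM}
\begin{proof}
Replace each side by the union of $r$ shortest paths within it, from a central vertex to a neighbor of each leg.
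\end{proof}

\begin{LEM}\label{lem:clique}
Let $W_1,\dots,W_p$ be pairwise anticomplete connected sets. For $1\le a<b\le p$, let $J_{ab}$ be a connected set that touches $W_a$, $W_b$, and no other $W_h$. If the sets $J_{ab}$ are pairwise anticomplete, then the union of all these sets contains a theta.
\end{LEM}
\begin{proof}
Replace $J_{ab}$ by a $(W_a,W_b)$-link in it, and contract every set to a vertex. We obtain the $1$-subdivision of $K_p$, which has every $p$-vertex graph as an induced minor.
\end{proof}

A non-empty family of vertex sets is \emph{$c$-spread} if every vertex of $G$ touches at most a $1/c$ fraction of its members. A uniformly random member of such a family touches a given set $Z$ with probability at most $\abs Z/c$.

\begin{LEM}\label{lem:spread}
Let $\cF$ be a family of non-empty sets of at most $t$ vertices, and let $c$ be a positive integer. Either $\cF$ has a $c$-spread subfamily, or there is a set $X$ with $\abs X\le ct\lambda$ such that $N[X]$ meets every member of $\cF$.
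\end{LEM}
\begin{proof}
While some vertex touches more than a $1/c$ fraction of the remaining members, add it to $X$ and discard those members. Since $\abs\cF\le n^t<e^{t\lambda}$, this stops within $ct\lambda$ steps. What remains is empty or $c$-spread.
\end{proof}

We finish with two known facts, and include their short proofs. The first is the Gy\'arf\'as path argument; see~\cite{CPPT}.

\begin{LEM}\label{lem:gyarfas}
For every measure on $G$ there is an induced path $P$, possibly empty, such that $V(G)\setminus N[P]$ is balanced.
\end{LEM}
\begin{proof}
We may assume that $G$ has a component $D_0$ of measure more than $1/2$. Choose $v_1\in D_0$. Suppose that $v_1\cdots v_i$ has been defined and that $G-N[\{v_1,\dots,v_i\}]$ has a component $D_i$ of measure more than $1/2$. As $v_i$ touches $D_{i-1}$, we have $D_i\subsetneq D_{i-1}$. Choose $v_{i+1}\in D_{i-1}\setminus D_i$ with a neighbor in $D_i$. It is adjacent to $v_i$ and to no earlier vertex. The process ends with the required path.
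\end{proof}

The second is an instance of dependent random choice; see~\cite{FS}.

\begin{LEM}\label{lem:drc}
A graph with $m\ge 2q^4/\delta^2$ vertices and average degree at least $\delta m$ contains the $1$-subdivision of $K_q$ as a subgraph.
\end{LEM}
\begin{proof}
Let $Y$ be the common neighborhood of two independent random vertices. By convexity, the expected size of $Y$ is at least $\delta^2m\ge2q^4$. The expected number of pairs in $Y$ with fewer than $q^2$ common neighbors is at most $\binom m2(q^2/m)^2\le q^4/2$. Hence, for some choice of $Y$, deleting one vertex of each such pair leaves at least $q$ vertices. Take $q$ of them and choose the subdividing vertices greedily.
\end{proof}

\section{Terminology and a proof overview}\label{sec:overview}

We use one strategy against several different ways of deleting vertices, so we phrase it as a game between Player (she) and Adversary (he).

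The game keeps a \emph{current set} $V$, which is initially $V(G)$.
A \emph{request of cost $c$}, where $c$ is a positive integer, is a list of at most $c$ families of non-empty vertex sets, each set having at most $c$ vertices.
A vertex $v\in V$ is \emph{heavy} for such a family $\cF$ if it touches more than $\abs{\cF[V]}/c$ members of $\cF[V]$. The set $V$ is \emph{clean} if none of its vertices is heavy for any family of the request.
In each round, Player makes a request, and Adversary replaces $V$ by a clean subset of his choice. This is always possible, as $\emptyset$ is clean.
A strategy of Player has \emph{cost at most $C$} if in every play the costs of her requests sum to at most $C$.

Such a strategy is \emph{explicit} if it has the following form. Before each request Player may name a set of at most $C$ vertices. The request is then computed from $G$ and the history of the play, including the named sets, by a deterministic algorithm in time $n^{\poly(C)}$. The choice of the named sets need not be algorithmic.

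\begin{LEM}\label{lem:kill}
Let $a,b\ge1$, and let $\cF$ be a family of non-empty sets of at most $b$ vertices with no $a+1$ pairwise anticomplete members. After the request consisting of $\cF$ with cost $ab+1$, we have $\cF[V]=\emptyset$.
\end{LEM}
\begin{proof}
Otherwise, take a maximal collection of pairwise anticomplete members of $\cF[V]$. Its union has at most $ab$ vertices and touches every member of $\cF[V]$. One of these vertices is heavy.
\end{proof}

We say that this request \emph{kills} $\cF$.

\begin{LEM}\label{lem:greedy}
Fix a request of cost $c$, and let $V$ shrink in a sequence of steps. At most $c^3\lambda$ of the steps delete the closed neighborhood of a vertex that is heavy at that moment.
\end{LEM}
\begin{proof}
Such a step multiplies $\abs{\cF[V]}$ by at most $1-1/c$ for one of the at most $c$ families $\cF$. As $\abs\cF\le n^c<e^{c\lambda}$, this happens at most $c^2\lambda$ times for each family.
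\end{proof}

In particular, Adversary can answer by repeatedly deleting the closed neighborhood of a heavy vertex. We call him \emph{greedy} if he does so. Against a strategy of cost at most $C$, the play then ends with $V=V(G)\setminus N[X]$ for some $X$ with $\abs X\le C^3\lambda$.

All our results follow from the next theorem.

\begin{THM}\label{thm:core}
Let $G$ be a graph with no $k$ pairwise anticomplete thetas. For every measure on $G$, Player has an explicit strategy of cost $\poly(k,\lambda)$ that makes $V$ balanced.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\abs{V(G)}\ge2$, give every vertex measure $1/n$, and let $C$ be the bound in Theorem~\ref{thm:core}. Fix an ordering of $V(G)$.
For an independent set $I$, consider the following Adversary. While there is a heavy vertex, he takes the first one, say $v$. If $v\notin I$, he deletes $v$. If $v\in I$, he \emph{records} $v$ and deletes $N[v]$.

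Let $I'$ be the set of recorded vertices at the end of the play. Then $I\subseteq V\cup I'$, and the vertices of $I'$ are isolated in $G[V\cup I']$. So every component of $G[V\cup I']$ has at most $n/2$ vertices. By Lemma~\ref{lem:greedy}, $\abs{I'}\le C^3\lambda$.
A vertex examined by Adversary is in $I$ exactly when it is in $I'$. Hence the play is determined by $I'$ and the named sets.

The algorithm tries all $n^{\poly(k,\lambda)}$ possibilities for these sets and simulates the play, abandoning any simulation that exceeds the bounds on cost or time. Whenever all components of $G[V\cup I']$ have at most $n/2$ vertices, it solves them recursively and takes the union of the solutions. It returns the heaviest union.
Every union is independent, and every independent set is contained in one of the sets $V\cup I'$ that are solved. So the output is optimal. The recursion has depth at most $\lambda$, which gives the running time.
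\end{proof}

We now outline the proof of Theorem~\ref{thm:core}. Call an integer $\ell\ge t$ \emph{safe} for $G$ if $G$ has no theta with at most $8p^2\lambda\ell$ vertices.
If a smallest theta has $g$ vertices, then $\ell$ can be almost as large as $g$. Thus a theta with at most $2g$ vertices consists of few paths with at most $\ell$ vertices, while any configuration built from very few such paths contains no theta.

\medskip\noindent[Section~\ref{sec:structure}.]
A tunnel is a region between two connected sets in which all crossings are long. Player can destroy all crossings with at most $\ell$ vertices by halving the tunnel $\lambda$ times. It follows that, after few neighborhoods are deleted, a small connected set touches only a bounded number of members of a given family of anticomplete paths.

\medskip\noindent[Section~\ref{sec:dominated}.]
Suppose that a family of connected sets can always be hit by few neighborhoods. Player collects many such hitting sets with little overlap. Every surviving member of the family then crosses a tunnel between two of the collected vertices, and she cuts all these tunnels. This proves Theorem~\ref{thm:core} for graphs without thetas.

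\medskip\noindent[Section~\ref{sec:thetas}.]
We show that the thetas with at most $2g$ vertices can be hit by few neighborhoods. Otherwise there are many of them with little overlap. As many pairs of them touch, short pieces of them form a small, highly connected subgraph. This subgraph has no theta, contrary to the result of Section~\ref{sec:dominated}. Player can therefore double the size of a smallest theta, and after $\lambda$ doublings no theta is left.

\section{Structural properties of graphs without small thetas}\label{sec:structure}

\subsection{Tunnels}
A \emph{tunnel} is a triple $(A,B,U)$, where the \emph{entrances} $A,B$ are anticomplete connected sets, $U$ is disjoint from $A\cup B$, and every $(A,B)$-link contained in $U$ has at least $t$ vertices. The entrances need not lie in the current set of the game.

\begin{LEM}\label{lem:tunnel}
Let $\ell$ be safe for $G$, and let $(A,B,U)$ be a tunnel whose entrances have radius at most $\ell$. From any position, Player can ensure at cost $O(\lambda)$ that $U\cap V$ contains no $(A,B)$-link with at most $\ell$ vertices. Her requests are computable in polynomial time.
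\end{LEM}
\begin{proof}
Starting from $(A_0,B_0,U_0)=(A,B,U)$, Player constructs tunnels $(A_i,B_i,U_i)$ for $i\le\lambda$ such that
\begin{enumerate}[(i)]
\item $A_i$ and $B_i$ have radius at most $(i+1)\ell$,
\item $\abs{U_i}\le n/2^i$, and
\item every $(A,B)$-link in $U\cap V$ with at most $\ell$ vertices contains an $(A_i,B_i)$-link lying in $U_i$.
\end{enumerate}
This suffices, because $U_\lambda=\emptyset$.

Let $i<\lambda$, and consider the $(A_i,B_i)$-links in $U_i$ with at most $2t$ vertices. No $r$ of them are pairwise anticomplete, since Lemma~\ref{lem:slim} would then give a theta with at most $2r(\lambda\ell+1)+2rt\le8p^2\lambda\ell$ vertices. Player kills this family at cost $O(1)$. Let $U'=U_i\cap V$. By Lemma~\ref{lem:link},
\begin{itemize}
\item[($\ast$)] every connected subset of $U'$ touching both $A_i$ and $B_i$ has more than $2t$ vertices.
\end{itemize}
Let $S$ be the union of all paths in $U'$ that start in $N(A_i)$ and have at most $t$ vertices. Let $S'$ be the union of all paths in $U'\setminus S$ that start in $N(B_i)$ and have at most $\ell$ vertices. By ($\ast$), $S$ is anticomplete to $B_i$. As $N(A_i)\cap U'\subseteq S$, the set $S'$ is anticomplete to $A_i$.

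\begin{CLAIM}
Both $(A_i\cup S,\,B_i,\,S')$ and $(A_i,\,B_i\cup S',\,U'\setminus S')$ are tunnels satisfying (i) and (iii) for $i+1$.
\end{CLAIM}
\begin{proofofclaim}
In both triples the entrances are connected and anticomplete, and their radii grow by at most $\ell$.

A link of the first triple starts at a neighbor of $S$. Adding at most $t$ vertices of $S$ to it gives a set as in ($\ast$), so the link has more than $t$ vertices.
Suppose that a link of the second triple has fewer than $t$ vertices. Then its last vertex lies in $S$, and so do all neighbors of that vertex in $U'$. Hence this vertex has no neighbor in $B_i\cup S'$, a contradiction. So both triples are tunnels.

For (iii), let $Q$ be an $(A_i,B_i)$-link in $U'$ with at most $\ell$ vertices. Its first vertex is in $S$, and its last vertex is not. The part of $Q$ after its last vertex in $S$ lies in $S'$, and it touches $A_i\cup S$ and $B_i$. The part of $Q$ before its first vertex in $S'$ lies in $U'\setminus S'$, and it touches $A_i$ and $B_i\cup S'$. Now apply Lemma~\ref{lem:link}.
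\end{proofofclaim}

One of $S'$ and $U'\setminus S'$ has at most $\abs{U_i}/2$ vertices. Player continues with the corresponding tunnel.
\end{proof}

\subsection{Families of anticomplete paths}
We first deal with small sets that touch many of the paths.

\begin{LEM}\label{lem:rungs}
Let $\ell$ be safe for $G$, and let $A_1,\dots,A_r$ be pairwise anticomplete induced paths with at most $\ell$ vertices each. There is a set $X$ of $O(\lambda)$ vertices such that $N[X]$ meets every connected set that has at most $t$ vertices and touches all of $A_1,\dots,A_r$.
\end{LEM}
\begin{proof}
Let $c=4tp^3$. By Lemma~\ref{lem:spread}, we may assume that there is a $c$-spread family $\cW$ of such connected sets.

Let $W,W'\in\cW$ be anticomplete. Each $A_i$ contains a $(W,W')$-link. If these $r$ links all had at least $t$ vertices, we would have a theta with at most $2t+r\ell$ vertices. So for each such pair we can fix a link $J(W,W')$ with fewer than $t$ vertices, lying in some $A_i$. Let $J^+(W,W')$ be the set of vertices of that path $A_i$ whose distance from $J(W,W')$ along $A_i$ is less than $t$. It has at most $3t$ vertices.

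Choose $W_1,\dots,W_p\in\cW$ independently and uniformly. The probability that two of them touch, or that $W_h$ touches $J^+(W_a,W_b)$ for some distinct $a,b,h$, is at most
\[\binom p2\cdot\frac{t+3t(p-2)}{c}<1 .\]
Fix an outcome in which neither happens, and put $J_{ab}=J(W_a,W_b)$.
Suppose that $J_{ab}$ touches $J_{a'b'}$, where $\{a,b\}\ne\{a',b'\}$, say $a'\notin\{a,b\}$. Then both lie in the same $A_i$, and $J_{a'b'}\subseteq J^+(W_a,W_b)$. So $W_{a'}$ touches $J^+(W_a,W_b)$, which we excluded.
Lemma~\ref{lem:clique} now gives a theta with at most $pt+p^2t$ vertices, a contradiction.
\end{proof}

Let $q_0=rp^3$.

\begin{LEM}\label{lem:paths}
Let $\ell$ be safe for $G$, and let $A_1,\dots,A_M$ be pairwise anticomplete induced paths with at most $\ell$ vertices each. There is a set $X$ with $\abs X\le\poly(M,\lambda)$ such that every connected set of at most $\ell$ vertices in $G-N[X]$ touches fewer than $q_0$ of these paths.
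\end{LEM}
\begin{proof}
Let $X_0$ be the union of the sets given by Lemma~\ref{lem:rungs} for all choices of $r$ of the paths.
For $i<j$, let $\cW_{ij}$ be the family of $(A_i,A_j)$-links that have fewer than $t$ vertices and avoid $N[X_0]$. Each of its members touches fewer than $r$ of the paths. Call the pair $ij$ \emph{tight} if $\cW_{ij}$ has a $tq_0^4$-spread subfamily.

Suppose that $ij$ is not tight. By Lemma~\ref{lem:spread}, there is a set $X_{ij}$ of $O(\lambda)$ vertices such that $N[X_{ij}]$ meets every member of $\cW_{ij}$. Let
\[U=V(G)\setminus\bigl(A_i\cup A_j\cup N[X_0\cup X_{ij}]\bigr).\]
Then $(A_i,A_j,U)$ is a tunnel. Playing the strategy of Lemma~\ref{lem:tunnel} against the greedy Adversary gives a set $X'_{ij}$ of $\poly(\lambda)$ vertices such that $U\setminus N[X'_{ij}]$ contains no $(A_i,A_j)$-link with at most $\ell$ vertices.
Let $X$ be the union of $X_0$ and all the sets $X_{ij}$ and $X'_{ij}$.

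Suppose that a connected set of at most $\ell$ vertices in $G-N[X]$ touches $q_0$ of the paths, say $A_1,\dots,A_{q_0}$. By Lemma~\ref{lem:link}, all pairs of these paths are tight.
For each pair choose $W_{ij}$ uniformly from the spread subfamily of $\cW_{ij}$, independently. Two of the chosen sets touch with probability at most $q_0^{-4}$, so there is an outcome in which they are pairwise anticomplete.

There are at most $rq_0^2/2$ triples $(i,j,h)$ with $i<j$ and $h\notin\{i,j\}$ such that $W_{ij}$ touches $A_h$. A random $p$-element subset of $\{1,\dots,q_0\}$ contains a given triple with probability at most $(p/q_0)^3$. Since $(rq_0^2/2)(p/q_0)^3=1/2$, some $p$-element subset contains none of them.
Lemma~\ref{lem:clique}, applied to the corresponding paths and links, gives a theta with at most $p\ell+p^2t$ vertices, a contradiction.
\end{proof}

\subsection{Balanced separators}
For $r=3$, the next lemma holds with a constant bound~\cite{CMPRR}.

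\begin{LEM}\label{lem:separator}
If $G$ has no theta, then for every measure on $G$ there is a set $X$ with $\abs X\le\poly(\lambda)$ such that $V(G)\setminus N[X]$ is balanced.
\end{LEM}
\begin{proof}
The integer $\ell=\max\{n,t\}$ is safe. Let $R\ge1$ be the bound in Lemma~\ref{lem:paths} for $M=q_0$, and let $K=q_0(R+2)$.
Suppose that for every $X$ with $\abs X\le K$, the graph $G-N[X]$ has a component $\beta(X)$ of measure more than $1/2$. This component is unique, and $X\subseteq X'$ implies $\beta(X')\subseteq\beta(X)$.

Let $P$ be the path from Lemma~\ref{lem:gyarfas}. Call a subpath of $P$ \emph{large} if it touches $\beta(X)$ for every $X$ with $\abs X\le R$.
Remove from $P$ a shortest large initial segment together with the next vertex, if there is one, and repeat as long as possible. The segments obtained are pairwise anticomplete. By Lemma~\ref{lem:paths} there are fewer than $q_0$ of them.

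A segment without its last vertex is not large, and neither is the remainder of $P$. So $P$ is covered by at most $q_0$ subpaths that are not large and at most $2q_0$ further vertices. For each of these subpaths take a set $X'$ of at most $R$ vertices such that $\beta(X')$ does not touch it. Let $X$ consist of these sets and the further vertices. Then $\abs X\le K$ and $\beta(X)$ does not touch $P$. This contradicts the choice of $P$.
\end{proof}

\section{Hitting all members of a dominated family}\label{sec:dominated}

A family $\cT$ of vertex sets of $G$ is \emph{$f$-dominated} if for every $V\subseteq V(G)$ there is $X\subseteq V$ with $\abs X\le f$ such that $N[X]$ meets every member of $\cT[V]$.
The members of $\cT$ may be large, so Player cannot put $\cT$ in a request.

\begin{PROP}\label{prop:dominated}
Let $\ell$ be safe for $G$, and let $f,s\ge1$ be integers. Let $\cT$ be an $f$-dominated family in which every member is a union of at most $s$ connected sets with at most $\ell$ vertices each. Given $\ell$, $f$, and $s$, Player has an explicit strategy of cost $\poly(f,s,\lambda)$ that ensures $\cT[V]=\emptyset$.
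\end{PROP}

We fix the data of Proposition~\ref{prop:dominated} and put
\[\Delta=\lambda f,\qquad N_0=p\bigl(2(t+1)\Delta+1\bigr),\qquad m=s(\Delta+1)N_0 .\]
The strategy has three stages.

\subsection{Collecting layers}
This stage follows Gartland and Lokshtanov~\cite{GL}. Player chooses sets $X_1,\dots,X_m$, called \emph{layers}. At any moment, let $L_j$ be the set of vertices of $V$ that have neighbors in at least $j$ of the layers chosen so far.
For $i=1,\dots,m$, she does the following.
\begin{enumerate}
\item She makes the request of cost $2mf+\lambda$ consisting of the families $\{\{v\}:v\in L_j\}$ for $0\le j<\lambda$.
\item She names a set $X_i\subseteq V$ with $\abs{X_i}\le f$ such that $N[X_i]$ meets every member of $\cT[V]$.
\item She kills the family $\{\{x\}:x\in X_i\}$ at cost $f+1$.
\end{enumerate}
The layers are pairwise disjoint. Let $X$ be their union, and call its elements \emph{hubs}. From now on $V\cap X=\emptyset$.

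\begin{LEM}\label{lem:layers}
Every vertex of $V$ is adjacent to at most $\Delta$ hubs. Every vertex of $X_i$ has at most $\Delta$ neighbors in $X_1\cup\dots\cup X_i$.
\end{LEM}
\begin{proof}
We show by induction on $j\le\lambda$ that $\abs{L_j}\le n/2^j$ at all times. This is clear for $j=0$. For $j\ge1$, the set $L_j$ is initially empty. When $X_i$ is named, $V$ is clean, so each vertex of $X_i$ has at most $\abs{L_{j-1}}/(2mf)$ neighbors in $L_{j-1}$. Hence $L_j$ gains at most $n/(2^jm)$ vertices in each of the $m$ iterations.

So $L_\lambda$ is always empty. This gives the first statement. It also gives the second, because $X_i\subseteq V$ when $X_i$ is named.
\end{proof}

\subsection{Hitting all spiders}
Let $x_1,\dots,x_p$ be distinct, pairwise non-adjacent hubs. A \emph{spider} on these hubs is the vertex set of a union $Q_1\cup\dots\cup Q_p$ of paths with a common vertex, where each $Q_a$ has at most $t$ vertices and touches $x_a$ but no other $x_b$.

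There are no $\binom p2$ pairwise anticomplete spiders on $x_1,\dots,x_p$. Otherwise, assign one spider to each pair $a<b$, and let $J_{ab}$ be its part $Q_a\cup Q_b$. Lemma~\ref{lem:clique} then gives a theta with at most $p+p^2t$ vertices.
Player kills the spiders on each such tuple of hubs, at total cost $O((mf)^p)$.

Let $V_1$ be the current set after this stage. A vertex $v\in V_1$ is \emph{near} a hub $x$ if $G[V_1]$ has a path with at most $t$ vertices from $v$ to a neighbor of $x$. In particular, $v$ is near every hub adjacent to it.

\begin{LEM}\label{lem:near}
Every vertex $v\in V_1$ is near fewer than $N_0$ hubs.
\end{LEM}
\begin{proof}
Suppose that $v$ is near $N_0$ hubs, and choose a witnessing path $Q_x$ for each such hub $x$. For two of these hubs, draw an arc from $x$ to $y$ if $y$ touches $Q_x$, or if $y$ is a neighbor of $x$ in the same or an earlier layer.
By Lemma~\ref{lem:layers}, all out-degrees are at most $(t+1)\Delta$. So the underlying graph is $2(t+1)\Delta$-degenerate and has an independent set of size $p$. These $p$ hubs are pairwise non-adjacent in $G$, and their paths form a spider in $V_1$, a contradiction.
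\end{proof}

\subsection{Cutting the tunnels between hubs}
For every ordered pair $(x,y)$ of distinct non-adjacent hubs, define
\[A_{xy}=\{x\},\qquad B_{xy}=\{y\}\cup\{v\in V_1\cap N(y): v\text{ is not near }x\},\qquad U_{xy}=V_1\setminus N(y).\]
The sets $A_{xy}$ and $B_{xy}$ are anticomplete, connected, and of radius at most $1$.
An $(A_{xy},B_{xy})$-link in $U_{xy}$ ends at a neighbor of some $v\in B_{xy}\setminus\{y\}$. As $v$ is not near $x$, the link has at least $t$ vertices.
So $(A_{xy},B_{xy},U_{xy})$ is a tunnel. Player applies Lemma~\ref{lem:tunnel} to all these tunnels, at total cost $O((mf)^2\lambda)$.

\begin{LEM}\label{lem:fewhubs}
After this stage, every connected set $D\subseteq V$ with $\abs D\le\ell$ touches fewer than $(\Delta+1)N_0$ hubs.
\end{LEM}
\begin{proof}
Suppose not. By Lemma~\ref{lem:layers}, $G[X]$ is $\Delta$-degenerate, so there is an independent set $Y$ of $N_0$ hubs that all touch $D$. Let $D'$ be a minimal connected subset of $D$ touching every hub in $Y$. By Lemma~\ref{lem:near}, $\abs{D'}\ge2$. Choose $v\in D'$ such that $D'\setminus\{v\}$ is connected.

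By minimality, some $y\in Y$ has $v$ as its only neighbor in $D'$. By Lemma~\ref{lem:near}, there is $x\in Y$ such that $v$ is not near $x$. Then $x\ne y$, the vertex $v$ is in $B_{xy}$, and $x$ has a neighbor in $D'\setminus\{v\}$.
Thus $D'\setminus\{v\}$ is a connected subset of $U_{xy}\cap V$ touching both entrances. It contains an $(A_{xy},B_{xy})$-link with at most $\ell$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dominated}]
The three stages have total cost $\poly(f,s,\lambda)$, and apart from the choice of the layers every step takes polynomial time.
Suppose that some $T\in\cT$ is contained in the final set $V$. Then $T$ meets every $N[X_i]$ and avoids $X$, so it touches at least $m$ hubs. One of its at most $s$ connected parts touches at least $m/s=(\Delta+1)N_0$ hubs, contrary to Lemma~\ref{lem:fewhubs}.
\end{proof}

\begin{COR}\label{cor:thetafree}
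If $G$ has no theta, then for every measure on $G$, Player has an explicit strategy of cost $\poly(\lambda)$ that makes $V$ balanced.
\end{COR}
\begin{proof}
Let $\cT$ be the family of connected sets of measure more than $1/2$. By Lemma~\ref{lem:separator}, applied to the induced subgraphs of $G$, this family is $\poly(\lambda)$-dominated. Apply Proposition~\ref{prop:dominated} with $\ell=\max\{n,t\}$ and $s=1$.
\end{proof}

\section{Hitting all thetas}\label{sec:thetas}

We now show that thetas of nearly minimum size form a dominated family.

\subsection{Sequences with little overlap}
A sequence $A_1,\dots,A_M$ of vertex sets is \emph{thin} if, for every $i$, each vertex of $A_i$ touches at most $\lambda$ of the sets $A_j$ with $j>i$. Nothing is assumed about the sets $A_j$ with $j<i$.
For $J\subseteq\{1,\dots,M\}$, let $V_J=\bigcup_{j\in J}A_j$.

\begin{LEM}\label{lem:thin}
There is an integer $d=\poly(\lambda)$ with the following property. Let $H$ be a graph with at most $n$ vertices and no theta, and let $A_1,\dots,A_M$ be a thin sequence with union $V(H)$. For every measure on $H$, there is a set $J$ omitting at most $d$ indices such that $V_J$ is balanced.
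\end{LEM}
\begin{proof}
We describe an Adversary who keeps the current set in the form $V_J$, and answers a request of cost $c$ by removing $\poly(c,\lambda)$ indices from $J$. The lemma then follows from Corollary~\ref{cor:thetafree}.

For a vertex $v$, let $\Out(v)$ be the set of indices $j$ such that $A_j$ touches $v$ and $j$ is at least the first index of a set containing $v$. Then $\abs{\Out(v)}\le\lambda+1$. Moreover,
\begin{itemize}
\item[($\ast$)] if $u\in A_i$ and $v\in A_j$ are equal or adjacent, then $\max\{i,j\}\in\Out(u)\cap\Out(v)$.
\end{itemize}
For a vertex set $F$, let $\Out(F)=\bigcup_{u\in F}\Out(u)$.

Suppose that some vertex is heavy for a family $\cF$ of the request, and let $N=\abs{\cF[V_J]}$. Call an index \emph{popular} if it lies in $\Out(F)$ for more than $N/(2c(\lambda+1))$ members $F$ of $\cF[V_J]$. There are at most $2c^2(\lambda+1)^2$ popular indices. Adversary removes them from $J$.

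From now on, if a remaining vertex $v$ touches a remaining member $F$, then by ($\ast$) the sets $\Out(v)$ and $\Out(F)$ share an index that is not popular. So $v$ touches at most $N/(2c)$ remaining members. Therefore $\cF$ can have a heavy vertex again only when fewer than $N/2$ of its members remain.
As $\abs\cF<2^{c\lambda}$, each of the at most $c$ families is treated at most $c\lambda$ times before the current set is clean.
\end{proof}

The next lemma will be used to construct a thin sequence.

\begin{LEM}\label{lem:light}
Let $\ell$ be safe for $G$, let $A$ be an induced path with at most $\ell$ vertices, and let $L\subseteq A$. For every positive integer $M$ there is a set $X$ with $\abs X\le\poly(M,\lambda)$ such that every connected set of at most $\ell$ vertices in $G-N[X]$ touches at most $q_0\abs L/M$ vertices of $L$.
\end{LEM}
\begin{proof}
We may assume $L\ne\emptyset$. Going along $A$, mark every $\lceil\abs L/M\rceil$-th vertex of $L$. At most $M$ vertices are marked. Deleting them splits $A$ into at most $M+1$ pairwise anticomplete paths, each containing fewer than $\abs L/M$ vertices of $L$. Let $X$ consist of the marked vertices and the set given by Lemma~\ref{lem:paths} for these paths.
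\end{proof}

\subsection{Dominating the thetas of nearly minimum size}
Take $d$ from Lemma~\ref{lem:thin}, and put
\[q=2d+1,\qquad \sigma=8p^2\lambda+q^2,\qquad s=12r\sigma .\]
These numbers are $\poly(\lambda)$.
Let $g\ge2t\sigma$ be an integer such that $G$ has no theta with fewer than $g$ vertices, and let $\ell=\lfloor g/\sigma\rfloor$. Then $\ell$ is safe for $G$, and $q^2\ell<g$.

A \emph{target} is a slim theta with at most $2g$ vertices, and an \emph{arc} is an induced path with at most $\ell$ vertices. Since $\ell\ge g/(2\sigma)$, every target is a union of $s$ arcs, with repetitions allowed. We fix such a list of arcs for each target.

\begin{PROP}\label{prop:targets}
Let $G$ and $g$ be as above, and suppose that $G$ has no $k$ pairwise anticomplete thetas. Then there is a set $X$ with $\abs X\le\poly(k,\lambda)$ such that $N[X]$ meets every target.
\end{PROP}
\begin{proof}
Let $\delta=1/(2ks^2)$ and $m=2q^4/\delta^2$. We try to choose targets $T_1,\dots,T_m$ one at a time.

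Suppose that $T_1,\dots,T_{j-1}$ have been chosen. For $i<j$, an arc $A$ of $T_i$, and $0\le h\le\lambda$, let $L(i,A,h)$ be the set of vertices of $A$ that touch at least $h$ of $T_{i+1},\dots,T_{j-1}$.
Apply Lemma~\ref{lem:light} with $M=2q_0sm$ to each of these at most $ms(\lambda+1)$ sets, and let $X$ be the union of the outcomes. Then $\abs X\le\poly(k,\lambda)$.
If $N[X]$ meets every target, we are done. Otherwise, let $T_j$ be a target in $G-N[X]$. We may thus assume that all of $T_1,\dots,T_m$ are chosen.

\begin{CLAIM}\label{claim:thin}
The sequence $T_1,\dots,T_m$ is thin.
\end{CLAIM}
\begin{proofofclaim}
Fix $i$ and an arc $A$ of $T_i$. Each later target is a union of $s$ arcs. So, when it is chosen, it touches at most a fraction $sq_0/M=1/(2m)$ of $L(i,A,h)$. Hence $L(i,A,h+1)$, which is initially empty, gains at most $\abs{L(i,A,h)}/(2m)$ vertices in each of at most $m$ steps. By induction on $h$, we always have $\abs{L(i,A,h)}\le n/2^h$. In particular $L(i,A,\lambda)=\emptyset$.
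\end{proofofclaim}

Consider the graph on $\{1,\dots,m\}$ in which $i$ and $j$ are adjacent when $T_i$ and $T_j$ touch. It has no independent set of size $k$. By Tur\'an's theorem, its average degree is at least $m/k-1\ge m/(2k)$.
Choose an arc $A_i$ of each $T_i$ uniformly and independently. If $T_i$ and $T_j$ touch, then $A_i$ and $A_j$ touch with probability at least $1/s^2$. So we can fix the arcs in such a way that the graph of touching pairs of arcs has average degree at least $\delta m$.

By Lemma~\ref{lem:drc}, there are $q$ \emph{branch arcs}, and for each pair of them a \emph{connecting arc} touching both, all with distinct indices. Let $H$ be the subgraph of $G$ induced by the union of these at most $q^2$ arcs. It has at most $q^2\ell<g$ vertices, so it has no theta. By Claim~\ref{claim:thin}, the arcs form a thin sequence in the order of their indices.

Put measure $1/q$ on one vertex of each branch arc, adding up the values if a vertex is used more than once. By Lemma~\ref{lem:thin}, we can omit at most $d$ arcs so that the union of the others is balanced.
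Discard each omitted branch arc, and for each omitted connecting arc discard one of its two branch arcs. At least $q-d$ branch arcs remain, and the connecting arc of any two of them was not omitted. They therefore lie in one component, of measure at least $(q-d)/q>1/2$. This is a contradiction.
\end{proof}

\subsection{Proof of the core theorem}
We prove Theorem~\ref{thm:core}. Let $g_0=2t\sigma$.
The family of thetas with fewer than $g_0$ vertices has no $k$ pairwise anticomplete members, and it can be listed by brute force in time $n^{\poly(g_0)}$. Player kills it at cost $kg_0+1$.

She then considers $g=g_0,2g_0,4g_0,\dots$ as long as $g\le n$. At the start of the phase for $g$, the graph $G'=G[V]$ has no theta with fewer than $g$ vertices.
By Proposition~\ref{prop:targets}, applied to the induced subgraphs of $G'$, the targets in $G'$ form a $\poly(k,\lambda)$-dominated family. She plays the strategy of Proposition~\ref{prop:dominated} on $G'$, with $\ell=\lfloor g/\sigma\rfloor$ and $s=12r\sigma$.
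Afterwards $V$ contains no target. By Lemma~\ref{lem:slim}, it contains no theta with at most $2g$ vertices, so the next phase can begin.

After at most $\lambda$ phases, $G[V]$ has no theta, and she finishes with Corollary~\ref{cor:thetafree}. The strategy is explicit and has cost $\poly(k,\lambda)$. \qed

\section{Applications of the core theorem}\label{sec:applications}

Each application uses Theorem~\ref{thm:core} with a different Adversary.

\subsection{List $3$-coloring}
We use the branching rule of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR}.

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Let $L(v)$ denote the list of $v$, and let $V$ be the set of uncolored vertices. Whenever a vertex of $V$ has a list of size one, we color it, delete it from $V$, and remove its color from the lists of its neighbors in $V$. If a list becomes empty, the attempt fails. So we may assume that all lists in $V$ have size at least two.

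Give every vertex measure $1/n$. For a proper list coloring $\varphi$, Adversary answers a request of cost $c$ as follows.
While there is a heavy vertex, he takes the first one, $v$, and the first family $\cF$ for which it is heavy. Any two lists share a color. Hence there is $\gamma\in L(v)$ such that more than $\abs{\cF[V]}/(3c)$ members of $\cF[V]$ contain a vertex $u\in N[v]$ with $\gamma\in L(u)$. He takes the least such $\gamma$.
If $\varphi(v)=\gamma$, he records the pair $(v,\gamma)$ and sets $L(v)=\{\gamma\}$. Otherwise he removes $\gamma$ from $L(v)$. In both cases $\varphi$ still agrees with the lists and with the colors assigned.

The integer $\Phi=\sum_{F\in\cF[V]}\sum_{u\in F}\abs{L(u)}$ never increases, and $\Phi\le3c\abs{\cF[V]}\le3cn^c$. Recording a pair for $\cF$ decreases it by more than $\abs{\cF[V]}/(3c)\ge\Phi/(9c^2)$. So only $\poly(k,\lambda)$ pairs are recorded in the whole play.

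These pairs and the named sets determine the play. As in the proof of Theorem~\ref{thm:main}, we try all possibilities, and recurse on the components of $G[V]$ with their current lists whenever they all have at most $n/2$ vertices. List colorings of these components combine with the colors already assigned to give a list coloring of $G$. If $\varphi$ exists, then the attempt corresponding to $\varphi$ succeeds.
\end{proof}

\subsection{Tree-independence number}
Write $\alpha(S)$ for the largest size of an independent subset of $S$. We use the following result.

\begin{LEM}[Chudnovsky \emph{et al.}~{\cite[Lemma~7.1]{CHLS}}]\label{lem:chls}
Let $a$ be a positive integer. If for every measure on $G$ there is a set $S$ with $\alpha(S)\le a$ such that $V(G)\setminus S$ is balanced, then $G$ has tree-independence number $O(a)$.
\end{LEM}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We may assume $b\ge2$. In this proof, polynomials may also depend on $b$.
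By Theorem~\ref{thm:core} and Lemma~\ref{lem:chls}, it is enough to show that Adversary can answer a request of cost $c$ by deleting a set $S$ with $\alpha(S)\le\poly(c,\lambda)$.

Suppose that some vertex is heavy for a family $\cF$. Let $N=\abs{\cF[V]}$ and $a=4c^2b$. Let $Z$ be the set of vertices of $V$ that touch more than $N/(2c)$ members of $\cF[V]$.

If $\alpha(Z)<a$, Adversary deletes $Z$. Then $\cF$ can have a heavy vertex again only when fewer than $N/2$ of its members remain.

Otherwise, let $Y\subseteq Z$ be an independent set of size $a$. There are more than $aN/(2c)$ touching pairs in $Y\times\cF[V]$. So at least $N/(4c)$ members touch at least $a/(4c)=cb$ vertices of $Y$. Each of these members contains a vertex that touches at least $b$ vertices of $Y$. As $Y$ is independent and $b\ge2$, this vertex has $b$ neighbors in $Y$.
Adversary deletes the set $Z'$ of all vertices of $V$ with at least $b$ neighbors in $Y$. Since $G$ has no induced $K_{b,b}$, we have $\alpha(Z')\le(b-1)\binom ab$. The deletion multiplies $\abs{\cF[V]}$ by at most $1-1/(4c)$.

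In either case the family shrinks by a factor of at most $1-1/(4c)$ before it is treated again. So each of the at most $c$ families is treated $O(c^2\lambda)$ times, and the union of the deleted sets has independence number $\poly(c,\lambda)$.
\end{proof}

\section{Concluding remarks}

We proved that MWIS and \textsc{List $3$-Coloring} are solvable in quasi-polynomial time whenever a disjoint union of graphs $\Theta_{r,t}$ is excluded as an induced minor. The constant $c$ in Theorem~\ref{thm:main} depends on $r$ and $t$, and we made no attempt to optimize it. Several questions remain.
\begin{itemize}
\item Can $c$ be chosen independently of $r$ and $t$?
\item Can the bound in Theorem~\ref{thm:alpha} be improved to $O(\log n)$ for fixed $k$? This would match the lower bound for $2C_3$ in~\cite{Bonamy} up to a constant factor in the treewidth version.
\item Replace every edge of a path by $r$ parallel paths with $t$ internal vertices each. A long chain of this kind contains $k\Theta_{r,t}$ as an induced subgraph. Is MWIS solvable in quasi-polynomial time when a fixed chain is excluded as an induced minor? Our proof does not apply, since such graphs may contain arbitrarily many pairwise anticomplete thetas.
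\end{itemize}

\end{document}
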